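\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\tr}[1]{\xrightarrow{#1}}

\title{Power-Decreasing Residuated Lattices and Their Word Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponents $m\ge 2$ for which the variety of residuated lattices satisfying $x^m\le x$ has a decidable word problem. For $m=3$ the variety has the finite embeddability property, so its universal theory is decidable. For every $m\ge 4$ its word problem is undecidable, and one finite presentation, using only joins and products, serves for all these exponents. This settles the cases left open by Hor\v{c}\'ik and completes the classification of the knotted varieties of residuated lattices with a decidable word problem. The positive result rests on the semilattice of local identities $x/x$, through which the inequality $x^3\le x$ yields a weak form of local integrality.
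\end{abstract}

\section{Introduction}

\emph{Residuated lattices} are algebras $(A,\land,\lor,\cdot,\backslash,/,1)$ in which a lattice and a monoid are linked by the equivalences
\[
xy\le z\iff x\le z/y\iff y\le x\backslash z.
\]
With one further constant, they are the algebraic models of the full Lambek calculus $\mathbf{FL}$ (see~\cite{GJKO}). A \emph{knotted} inequality is one of the form $x^m\le x^n$, with $m\ge1$, $n\ge 0$, and $m\ne n$. These inequalities correspond to the structural rules introduced in~\cite{HOS}, which include weakening, contraction, and mingle. We write $\K_m$ for the variety of residuated lattices satisfying $x^m\le x$, where $m\ge 2$, and call its members \emph{power-decreasing}.

A variety has a \emph{decidable word problem} if, for each finite presentation, one can decide which inequalities between terms in the generators follow from it. It has the \emph{finite embeddability property} (FEP) if every finite partial subalgebra of a member embeds into a finite member. A finitely axiomatized variety with the FEP has a decidable universal theory, and hence a decidable word problem.

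Every knotted variety of commutative residuated lattices has the FEP~\cite{vA}, and this extends to some weak forms of commutativity~\cite{CG}. Without any commutativity, the answer depends on the exponents. For $n=0$ the inequality is equivalent to \emph{integrality}, $x\le 1$, and Blok and van Alten~\cite{BvA} proved the FEP. Hor\v{c}\'ik~\cite{Ho} proved that the word problem is undecidable whenever $n\ge2$, and that $\K_2$ has the FEP. This left open the varieties $\K_m$ with $m\ge3$, which he related to the Burnside problem: a group of exponent $m-1$, with a top and a bottom added, belongs to $\K_m$. For certain very large $m$, undecidability can thus be imported from groups~\cite{Kh}. For $m=3,4,5,7$, however, the groups in question are locally finite and give no obstruction.

Our main result is that $\K_3$ has the FEP (Theorem~\ref{thm:fep}), whereas $\K_m$ has an undecidable word problem for every $m\ge4$ (Theorem~\ref{thm:undecidable}). In particular, the dividing line is not the one drawn by the Burnside problem.

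The idea behind the positive result comes from the work of Gil-F\'erez, Jipsen, and Sugimoto~\cite{GJS} on locally integral involutive po-semigroups, which satisfy $x^2\le x$. In those structures the positive elements are the \emph{local identities} $x/x$, and they form a join-semilattice under multiplication. Each of them is the top of an integral component, and local finiteness passes from the components to the whole by induction over the semilattice. Stratification by local identities goes back to Jenei~\cite{Je22}; see~\cite{Je26} for later developments. The decomposition theorem of~\cite{GJS} does not apply to $\K_3$, where there is no involution and $x\le x/x$ may fail, but its method can be adapted. The semilattice of local identities is still present. Using a directed family in it, we prove that, for a sufficiently rich word $w$, long products of suitable words lie below $w/w$. This substitute for integrality holds in each of finitely many components, and an induction over the components then gives finiteness.

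Several other ingredients have earlier sources. The passage from regular languages to the FEP follows~\cite{BvA,GJ,Ho}. The first step of Lemma~\ref{lem:absorb} is an ordered version of an argument of Green and Rees~\cite{GR}, and Lemma~\ref{lem:higman} is a variant of Higman's lemma, proved by the method of Nash-Williams~\cite{NW}. For undecidability we encode configurations by words on which the structural rule is of no use, as Hor\v{c}\'ik did with square-free words, and we use joins for branching, as in~\cite{LMSS}. Our words are obtained from the reflected Gray code.

Section~2 translates the problem into one about languages. Section~3 studies local identities in the presence of $x^3\le x$, and Section~4 derives the FEP. Section~5 treats the exponents $m\ge4$ and ends with the resulting classification.

\section{Power-decreasing residuated lattices and closed languages}

An element $p$ of a residuated lattice is \emph{positive} if $1\le p$. The \emph{local identities} are the elements $x/x$ and $x\backslash x$, all of which are positive. The next lemma is the part of the theory of~\cite{GJS} that persists in every $\K_m$.

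\begin{lemma}\label{lem:positive}
In a member of $\K_m$, every positive element is an idempotent local identity, and the product of two positive elements is their join.
\end{lemma}

\begin{proof}
If $p$ is positive, then $p\le p^2\le p^m\le p$. Hence $p\le p/p\le (p/p)p\le p$. If $q$ is also positive, then $p\lor q\le pq\le (p\lor q)^2=p\lor q$.
\end{proof}

All alphabets are finite, and $\varepsilon$ is the empty word. A language $L\subseteq\Sigma^*$ is \emph{$m$-closed} if, for all words $u,v,x_1,\dots,x_m$, possibly empty,
\[
ux_1v,\ \dots,\ ux_mv\in L\implies ux_1\cdots x_mv\in L.
\]

We use the following standard construction (see~\cite{GJKO,GJ}). Given a set $\cL$ of languages over $\Sigma$ and $X\subseteq\Sigma^*$, let $\gamma(X)$ be the intersection of all the quotients $\{x: uxv\in L\}$ that contain $X$, where $L\in\cL$ and $u,v\in\Sigma^*$. The sets fixed by $\gamma$ form a residuated lattice $\mathbf R(\cL)$, with meet $X\cap Y$, join $\gamma(X\cup Y)$, product $\gamma(XY)$, identity $\gamma(\{\varepsilon\})$, and residuals $X\backslash Y=\{z:Xz\subseteq Y\}$ and $Y/X=\{z:zX\subseteq Y\}$.

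The map $x\mapsto\gamma(\{x\})$ is a monoid homomorphism, and we let a word stand for its image. Thus $x\le X$ means $x\in X$. Moreover, $x\le y_1\lor\dots\lor y_l$ holds in $\mathbf R(\cL)$ if and only if
\begin{equation}\label{eq:valid}
uy_1v,\ \dots,\ uy_lv\in L\implies uxv\in L\qquad\text{for all $u,v\in\Sigma^*$ and $L\in\cL$.}\tag{val}
\end{equation}
If all members of $\cL$ are $m$-closed, then so is every set fixed by $\gamma$, and therefore $\mathbf R(\cL)\in\K_m$.

\begin{proposition}\label{prop:regular}
If every $m$-closed language is regular, then $\K_m$ has the FEP.
\end{proposition}

\begin{proof}
Let $B$ be a finite subset of $\mathbf A\in\K_m$. Regard $B$ as an alphabet, and write $[x]$ for the value in $\mathbf A$ of $x\in B^*$. For $b\in B$, the language $L_b=\{x:[x]\le b\}$ is $m$-closed, because
\[
[ux_1\cdots x_mv]\le [u]\Big(\bigvee_i[x_i]\Big)^m[v]\le\bigvee_i[ux_iv].
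\]
A regular language has finitely many quotients, so $\mathbf R(\{L_b:b\in B\})$ is a finite member of $\K_m$.

The map $b\mapsto L_b$ is injective and preserves the meets and residuals that exist in $B$. Suppose that the values of the words in a set $X$ have join $b\in B$. Then $X\subseteq L_b$, and $uXv\subseteq L_c$ implies $[u]b[v]\le c$ and hence $uL_bv\subseteq L_c$. So $\gamma(X)=L_b$. Taking for $X$ a union $L_c\cup L_d$, a product $L_cL_d$, or $\{\varepsilon\}$, we see that joins, products, and the identity are also preserved when they exist in $B$.
\end{proof}

\section{Local identities of cube-decreasing residuated lattices}

Fix an alphabet $\Sigma$, and let $\mathbf F=\mathbf R(\cL)$, where $\cL$ consists of all $3$-closed languages over $\Sigma$. The elements of $\mathbf F$ are exactly these languages. In this section and the next, inequalities are understood in $\mathbf F$. Reversing words preserves $3$-closedness, so every statement has a mirror image.

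Let $G=\mathbb Z_2^\Sigma$ and $g=|G|$. The \emph{parity} of a word is the element of $G$ that counts its letters modulo~$2$, and a word is \emph{even} if its parity is $0$. The words of a given parity form a $3$-closed language. Hence, if $x\le y$, then $x$ and $y$ have the same parity.

Consider the directed Cayley graph of $G$, with an edge labelled $a$ from $\nu$ to $\nu+a$ for all $\nu\in G$ and $a\in\Sigma$. A \emph{path} is given by its initial vertex and its label in $\Sigma^*$. It is a \emph{loop} if its label is even, and it is \emph{short} if its length is less than $2g$. Whenever we write a product of paths, we assume that their endpoints match. A \emph{cut} of a path $w$ is a factorization $w=uv$; it lies \emph{at} the terminal vertex of $u$. For paths, $x\le y$ means that they have the same initial vertex and that their labels satisfy this inequality. They then have the same terminal vertex as well.

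The components in our argument are indexed by the sets $\Lambda$ of edges. A \emph{$\Lambda$-path} is a path using only edges of $\Lambda$, and it is \emph{full} if it uses all of them. A set of paths is \emph{loop-closed} if it contains $ux_1x_2x_3v$ whenever $x_1,x_2,x_3$ are loops and it contains the three paths $ux_iv$. For example, the paths whose labels lie below a given element of $\mathbf F$ form a loop-closed set.

\begin{lemma}\label{lem:short}
Let $H$ be loop-closed and let $u,v$ be paths. If $H$ contains all the paths $uyv$ with $y$ a short $\Lambda$-path, then it contains all the paths $uyv$ with $y$ a $\Lambda$-path.
\end{lemma}

\begin{proof}
If $y$ is not short, it has three cuts at one vertex, so $y=y'x_1x_2y''$ with $x_1,x_2$ nonempty loops. Take $x_3$ empty and use induction on the length of $y$.
\end{proof}

We first show that a single positive element associated with a word $r$ lies above all even words in the letters of $r$.

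\begin{lemma}\label{lem:absorb}
Let $r$ be a word and $\Delta$ the set of its letters. There is an even word $t\in\Delta^*$ such that $ryt\le r$ for every even $y\in\Delta^*$.
\end{lemma}

\begin{proof}
All words in this proof are over $\Delta$. Let $p$ be the local identity $r\backslash r$, and let $T$ be the monoid of words below $p$. Its members are even. We claim that
\begin{equation}\label{eq:dense}
\text{for every $y$ there is $z$ such that $yz\in T$.}
\end{equation}
This is clear for $y=\varepsilon$. Suppose that $ryz\le r$ and $a\in\Delta$, and write $ry=r_1ar_2$. Then $r(ya)(r_2ar_2z)=r_1(ar_2)^3z\le ryz\le r$, which proves the claim by induction.

For $t\in T$, put $p_t=p/t$. Since $pt\le p$, we have $p\le p_t$, so $p_t$ is positive and idempotent by Lemma~\ref{lem:positive}. For $t,t'\in T$ we have
\[
p_t\,tt'\le pt'\le p\qquad\text{and}\qquad p_{t'}\,tt'\le p_{t'}p_{t'}t'=p_{t'}t'\le p.
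\]
Thus $p_t\lor p_{t'}\le p_{tt'}$, and the elements $p_t$ form a directed family of local identities. Consequently,
\[
Y=\{y\in\Delta^*: y\le p_t\text{ for some }t\in T\}
\]
is a $3$-closed submonoid containing $T$. It has three further properties.
\begin{enumerate}
\item[(a)] If $yz,z\in Y$, then $y\in Y$. Indeed, there is $t\in T$ with $yzt,zt\in T$, and then $y\le p_{zt}$.
\item[(b)] Every square $y^2$ is in $Y$. Choose $z$ as in~\eqref{eq:dense}. Then $y^2\cdot yz\le yz\le p$, and (a) applies.
\item[(c)] If $xy\in Y$, then $yx\in Y$. From $yy,xy\in Y$ and $3$-closedness we get $(yxx)y\in Y$, and (a) removes the suffix $xy$.
\end{enumerate}
It follows that, for all words $x,y,z$,
\[
xy\in Y\iff yx\in Y\iff yxz^2\in Y\iff xz^2y\in Y.
\]
The quotient of $\Delta^*$ by the relations $z^2=\varepsilon$ is $\mathbb Z_2^\Delta$, so $Y$ contains every even word. By directedness, the finitely many even words of length less than $2g$ lie below a single $p_t$. By Lemma~\ref{lem:short}, so do all even words.
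\end{proof}

We have no control over the shape of $t$. The next lemma replaces it by powers of $r$, at the cost of needing them on both sides. It relies on the instance $sxs\le s\lor x$ of the cube-decreasing law.

\begin{lemma}\label{lem:powers}
Let $r$ be a word and $\Delta$ the set of its letters. There is $d\ge1$ such that $r^dyr^d\le r$ for every $y\in\Delta^*$ with the parity of $r$.
\end{lemma}

\begin{proof}
By the mirror image of Lemma~\ref{lem:absorb}, there is an even word $a_1\cdots a_l$, with $a_i\in\Delta$, such that $a_1\cdots a_l\,yr\le r$ for all even $y\in\Delta^*$. We prove the following for $j=0,\dots,l$: there are a prefix $u$ and a suffix $v$ of some power of $r$ such that every word
\[
u\,a_{j+1}\cdots a_l\,y\,v\qquad(y\in\Delta^*)
\]
with the parity of $r$ is below $r$. For $j=0$, take $u=\varepsilon$ and $v=r$.

Suppose that $u$ and $v$ work for some $j<l$. Choose $s$ such that $usa_{j+1}$ is a prefix of a power of $r$, and then $z$ such that $uszv$ is an odd power of $r$. Then $u\,s\,zv\le r$. Let $x=a_{j+1}\cdots a_l\,y$, and assume that $u\,sxs\,zv$ has the parity of $r$. Then so does $u\,x\,zv$, which is therefore below $r$ by the inductive hypothesis. Since $sxs\le s\lor x$, we get $u\,sxs\,zv\le r$. Hence $usa_{j+1}$ and $szv$ work for $j+1$.

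Finally, take $u$ and $v$ for $j=l$, and choose $d$ so that $u$ is a prefix and $v$ is a suffix of $r^d$.
\end{proof}

A long word need not contain any power, so Lemma~\ref{lem:powers} cannot be applied to it directly. We get around this with a prime ideal argument. Fix a nonempty set $\Lambda$ of edges. Until the end of this section, all paths are $\Lambda$-paths. An \emph{ideal} is a loop-closed set of paths that contains every path having a factor in it. For a path $w$ and $N\ge0$, let $W_N(w)$ be the set of all paths of the form $wy_1wy_2\cdots y_Nw$, so that $W_0(w)=\{w\}$.

\begin{lemma}\label{lem:prime}
Let $H$ be an ideal that contains none of the sets $W_N(w)$. Then there is a set $X$ of paths, closed under factors, containing $w$, and disjoint from $H$, with the following properties.
\begin{enumerate}
\item For all $u,v\in X$ there is a path $y$ such that $uyv\in X$.
\item For $u\in X$, let $F(u)=\{v:uv\in X\}$. As $u$ ranges over the members of $X$ ending at a given vertex, $F(u)$ takes at most two values, and these are comparable under inclusion.
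\end{enumerate}
\end{lemma}

\begin{proof}
Write $W_N$ for $W_N(w)$. By Lemma~\ref{lem:short}, an ideal contains $W_N$ as soon as it contains the finitely many members of $W_N$ in which all the $y_i$ are short. So Zorn's lemma gives an ideal $P\supseteq H$ that is maximal among those containing no $W_N$. Let $X$ be its complement. It is closed under factors, contains $w$, and is disjoint from $H$.

Suppose that (1) fails for $u,v\in X$. The sets
\[
P_1=\{x: xyv\in P\text{ for all }y\}\quad\text{and}\quad
P_2=\{z: xyz\in P\text{ for all $x\in P_1$ and all $y$}\}
\]
are ideals containing $P$, with $u\in P_1$ and $v\in P_2$. By maximality, $W_N\subseteq P_1$ and $W_{N'}\subseteq P_2$ for some $N$ and $N'$. Then $W_{N+N'+1}\subseteq P$, a contradiction.

For (2), let $u,u'\in X$ end at $\nu$, let $v\in X$ start at $\nu$, and let $v'\in F(u')$. Applying (1) three times to $u$, $u'v'$, $u'v'$, and $v$, we find in $X$ a path
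\[
u\,(y_1u')(v'y_2u')(v'y_3)\,v.
\]
The three bracketed paths are loops at $\nu$. As $P$ is loop-closed, $uxv\in X$ for one of these loops $x$. Hence $u'v\in X$ or $uv'\in X$. So either $F(u')$ consists of all members of $X$ starting at $\nu$, or it is contained in $F(u)$ for every $u\in X$ ending at $\nu$.
\end{proof}

Given such a set $X$, we call $F(u)$ a \emph{state} at the terminal vertex of $u$. It contains the empty path at that vertex. There are at most $2g$ states. For states $D,E$ and a path $x$ from the vertex of $D$ to that of $E$, write $D\tr{x}E$ if $xE\subseteq D$. We will use the following facts.
\begin{enumerate}
\item[(S1)] If $D\tr{x}E$, then $x\in X$, and so $x\notin H$.
\item[(S2)] Arrows compose, and $D'\supseteq D\tr{x}E\supseteq E'$ implies $D'\tr{x}E'$.
\item[(S3)] Assign to each cut $w=uv$ the state $F(u)$. If $x$ is the factor of $w$ from a cut with state $D$ to a cut with state $E$, then $D\tr{x}E$.
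\item[(S4)] For all states $D,E$ there is a path $y$ with $D\tr{y}E$.
\end{enumerate}
Only (S4) needs an argument. Let $D=F(u)$, and choose a path $v$ that belongs to the largest state at the vertex of $E$ and to no other state. If $uyv\in X$, then $F(uy)$ is that largest state, so $D\tr{y}F(uy)\supseteq E$.

We also need a version of~\eqref{eq:dense} in which the word $z$ is assembled from prescribed pieces.

\begin{lemma}\label{lem:repair}
Let $u$ be a path with a full prefix. For each vertex $\nu$ visited by $u$, mark one cut of $u$ at $\nu$, not earlier than the end of that prefix. Suppose that the last cut of $u$, at the vertex $o$, is marked. Let $M$ be the set of products of factors of $u$ that end at marked cuts. Then for every loop $b$ at $o$ there is a loop $t\in M$ such that $ubt\le u$.
\end{lemma}

\begin{proof}
Write $u=u_\nu z_\nu$ for the marked cut at $\nu$, and note that $z_\nu\in M$. We prove by induction on length that, for every path $b$ from $o$ to a vertex $\nu$, there are $c\in M$ from $o$ to $\nu$ and $t\in M$ from $\nu$ to $o$ such that
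\[
ubt\le u\qquad\text{and}\qquad uct\le u.
\]
If $b$ is empty, take $c$ and $t$ empty.

Suppose that $c$ and $t$ work for $b$, and let $e\in\Lambda$ be an edge from $\nu$ to $\nu'$. Using one occurrence of $e$ in the full prefix, write $u_\nu=u'es$ and $u_{\nu'}=u'es'$. The paths $s$, $es$, $s'$, $es'$ are in $M$, and $u_\nu(es)^2\le u_\nu$. Hence $u_\nu xt\le u$ for each of the loops
\[
x=z_\nu b,\qquad x=z_\nu c,\qquad x=(es)^2z_\nu c.
\]
By $3$-closedness, the same holds for $x=(z_\nu k)\big((es)^2z_\nu c\big)(z_\nu c)$, where $k\in\{b,c\}$. That is,
\[
ube\,t'\le u\quad\text{and}\quad uce\,t'\le u,\qquad\text{where } t'=s\,es\,(z_\nu c)^2t\in M.
\]

It remains to replace $ce$ by a member of $M$. If $s'$ is a prefix of $s$, put $f=s'$. Otherwise $s'$ is a prefix of $sz_\nu$, and we put $f=s\,es'$. In both cases $f$ is a loop at $\nu'$ and a prefix of $t'$, and $f,ef\in M$. Thus $c'=c\,ef\,f\in M$. Since $f^2t'\le t'$, we get $uc't'\le ucet'\le u$. So $c'$ and $t'$ work for $be$.
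\end{proof}

We can now prove our substitute for local integrality. It says that a product of sufficiently many loops beginning with $w$ lies below the local identity $w/w$.

\begin{theorem}\label{thm:integral}
Let $w$ be a product of $4g+4$ full $\Lambda$-paths. There is $N\ge1$ such that every $\Lambda$-path of the form $wy_1wy_2\cdots y_Nw$ is below $w$.
\end{theorem}

\begin{proof}
Let $H$ be the set of paths $h$ such that every path of the form $wyhy'w$ is below $w$. This is an ideal. If it contains some $W_N(w)$, the theorem holds with $N+2$. Otherwise Lemma~\ref{lem:prime} applies. We will construct $h\in H$ that labels an arrow between states, contradicting (S1). Write $w=w_1\cdots w_{4g+4}$ with each $w_i$ full, and assign states to the cuts of $w$ as in (S3).

For $1\le i\le g+2$ and each vertex $\nu$ visited by $w$, consider the largest state of a cut at $\nu$ within $w_i\cdots w_{g+2}$. As $i$ increases, this state changes at most once for each $\nu$. So there is $i\le g+1$ such that none of these states changes from $i$ to $i+1$. For each $\nu$, mark a cut within $w_{i+1}\cdots w_{g+2}$ that has this largest state $E_\nu$. Let $u$ be the factor of $w$ from the beginning of $w_i$ to the last marked cut, and let $o$ and $E$ be the vertex and the state of that cut.

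By (S2) and (S3), a factor $x$ of $u$ from any cut at $\nu$ to the marked cut at $\nu'$ satisfies $E_\nu\tr{x}E_{\nu'}$. Hence Lemma~\ref{lem:repair} gives:
\begin{equation}\label{eq:left}
\text{for every loop $b$ at $o$ there is $t$ with $E\tr{t}E$ and $ubt\le u$.}
\end{equation}
Apply the mirror argument to the last $g+2$ paths $w_i$, this time marking cuts with the \emph{smallest} states. By (S2), a factor that begins at a marked cut again labels an arrow between marked states. We obtain a factor $v$ of $w$, beginning at a cut with vertex $o'$ and state $E'$, such that:
\begin{equation}\label{eq:right}
\text{for every loop $b'$ at $o'$ there is $t'$ with $E'\tr{t'}E'$ and $t'b'v\le v$.}
\end{equation}

The $2g$ middle paths $w_i$ have $2g+1$ boundary cuts, two of which have the same state $D$. The factor $r$ between these two cuts is a full loop. We can therefore write
\[
w=w'\,u\,z\,r\,z'\,v\,w'',\qquad\text{with}\qquad E\tr{z}D\tr{r}D\tr{z'}E'.
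\]
Let $d$ be given by Lemma~\ref{lem:powers} for the label of $r$. By (S4), choose $k$ with $D\tr{k}E$.

List the short loops at $o$ as $b_1,\dots,b_l$. Let $h_0$ be the empty path at $o$, and put
\[
h_j=h_{j-1}\,t_j\,z\,r^d\,k,
\]
where $t_j$ is given by~\eqref{eq:left} for the loop $b_jh_{j-1}$. Then $E\tr{h_l}E$. Since $h_j$ is a prefix of $h_l$, for every short loop $b$ at $o$ there is a path $x$ such that $ubh_l\le uzr^dx$. Symmetrically, \eqref{eq:right} and (S4) give a loop $h'$ with $E'\tr{h'}E'$ such that, for every short loop $b'$ at $o'$, there is a path $x'$ with $h'b'v\le x'r^dz'v$.

Put $h=h_l\,zrz'\,h'$, so that $E\tr{h}E'$. For short loops $b$ and $b'$ we have
\[
u\,b\,h\,b'\,v\le uz\,r^d\,(x\,zrz'\,x')\,r^d\,z'v\le uzrz'v.
\]
The second inequality holds by Lemma~\ref{lem:powers}: the bracketed path and $r$ are both loops, and $r$ contains every letter that labels an edge of $\Lambda$. Two applications of Lemma~\ref{lem:short} extend $ubhb'v\le uzrz'v$ to all loops $b$ at $o$ and $b'$ at $o'$. Every path $wyhy'w$ has the form $w'ubhb'vw''$, and is thus below $w$. Hence $h\in H$.
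\end{proof}

\section{Finite embeddability}

Call a set of paths or words \emph{dually well} if every infinite sequence $x_0,x_1,\dots$ in it has indices $i<j$ with $x_j\le x_i$. By Ramsey's theorem, every such sequence then has an infinite weakly descending subsequence. Consequently, finite unions and finite products of dually well sets are dually well. In an integral ordered monoid, Higman's lemma extends this to arbitrary products. The conclusion of Theorem~\ref{thm:integral} is enough for the same purpose.

\begin{lemma}\label{lem:higman}
Let $S$ be a dually well set of $\Lambda$-paths, each of which satisfies the conclusion of Theorem~\ref{thm:integral}. Then the set of all products of members of $S$ is dually well.
\end{lemma}

\begin{proof}
A \emph{string} is a nonempty finite sequence of members of $S$ whose product is defined. Write $(s_1,\dots,s_l)\preceq\bt$ if $\bt$ can be divided into $l$ consecutive strings, the $i$th of which has product below $s_i$. Write $\bs\sqsubseteq\bt$ if $\bs\preceq\bt'$ for a final segment $\bt'$ of $\bt$. Both relations are reflexive and transitive. If $\bs\preceq\bt$, then the product of $\bt$ is below that of $\bs$.

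We claim that every infinite chain $\bt_0\sqsubseteq\bt_1\sqsubseteq\cdots$ has indices $i<j$ with $\bt_i\preceq\bt_j$. Suppose not. Passing to a subsequence, assume that the first entry of every $\bt_j$ is below the first entry $w$ of $\bt_0$. By induction on $j$, there is a decomposition
\[
\bt_j=\bz_j\cdots\bz_1\bt^*
\]
in which $\bt_0\preceq\bt^*$ and each $\bz_i$ has an initial segment with product below $w$. Indeed, $\bt_{j+1}=\bz_{j+1}\bt'$, where $\bt_j\preceq\bt'$ and $\bz_{j+1}$ is nonempty by our supposition. The first entry of $\bz_{j+1}$ is below $w$, and the decomposition of $\bt_j$ induces one of $\bt'$ with the same properties.

Now take $j=N$, where $N$ is the number that Theorem~\ref{thm:integral} provides for $w$. Merge $\bz_N\cdots\bz_1$ with the first of the strings into which $\bt^*$ is divided. The product of the result is below a $\Lambda$-path $wy_1w\cdots y_Nw$, and hence below $w$. Thus $\bt_0\preceq\bt_N$, and this contradiction proves the claim.

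Call an infinite sequence of strings \emph{bad} if no term is related by $\sqsubseteq$ to a later one. By the claim and Ramsey's theorem, it suffices to show that there is no bad sequence. If there is one, choose a bad sequence $\bs_0,\bs_1,\dots$ in which each term, in turn, has as few entries as possible. Since $S$ is dually well, only finitely many terms have a single entry. Choose an infinite set $I$ of indices along which the terms have at least two entries and their first entries weakly descend. For $i\in I$, let $\bt_i$ be $\bs_i$ without its first entry, so that $\bt_i\sqsubseteq\bs_i$.

If a subsequence $\bt_{i_0},\bt_{i_1},\dots$ were bad, then so would be $\bs_0,\dots,\bs_{i_0-1},\bt_{i_0},\bt_{i_1},\dots$, contrary to the choice of $\bs_{i_0}$. By Ramsey's theorem, the $\bt_i$ therefore have a subsequence that is an infinite $\sqsubseteq$-chain. The claim gives $i<j$ in $I$ with $\bt_i\preceq\bt_j$. Then $\bs_i\preceq\bs_j$, a contradiction.
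\end{proof}

The components can now be put together.

\begin{proposition}\label{prop:well}
The set $\Sigma^*$ is dually well under the order of $\mathbf F$.
\end{proposition}

\begin{proof}
We prove by induction on $|\Lambda|$ that the set of $\Lambda$-paths is dually well. Taking for $\Lambda$ the set of all edges then gives the result. For $\Lambda=\emptyset$ there are only finitely many paths.

Let $\Lambda\ne\emptyset$. The set $R$ of $\Lambda$-paths that are not full is dually well, by the inductive hypothesis applied to the sets $\Lambda\setminus\{e\}$. Call a full path a \emph{block} if none of its proper prefixes is full. A block is a member of $R$ followed by an edge, so the set of blocks is dually well. So is the set $S$ of products of $4g+4$ blocks. By Theorem~\ref{thm:integral} and Lemma~\ref{lem:higman}, the set of products of members of $S$ is dually well. Every $\Lambda$-path consists of such a product, possibly empty, followed by fewer than $4g+4$ blocks and a member of $R$.
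\end{proof}

\begin{theorem}\label{thm:fep}
Every $3$-closed language is regular. The variety $\K_3$ has the finite embeddability property, and its universal theory is decidable.
\end{theorem}

\begin{proof}
Ehrenfeucht, Haussler, and Rozenberg~\cite{EHR} proved that a language is regular if it is upward closed for some well-quasi-order on $\Sigma^*$ that is compatible with concatenation. By Proposition~\ref{prop:well}, the converse of $\le$ is such a quasi-order, and every $3$-closed language is downward closed for $\le$. The FEP follows from Proposition~\ref{prop:regular}, and it gives decidability because $\K_3$ is finitely axiomatized.
\end{proof}

Every $2$-closed language is $3$-closed. Hence Theorem~\ref{thm:fep} and Proposition~\ref{prop:regular} also give Hor\v{c}\'ik's theorem that $\K_2$ has the FEP.

\section{Higher exponents}

Fix $m\ge4$. We construct an $m$-closed language from an infinite sequence of counters modulo $m-1$, in which the increment of each counter is determined by the letter being read and the preceding counters.

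Let $Z$ be the set of sequences $\xi=(\xi_1,\xi_2,\dots)$ over $\mathbb Z_{m-1}$. Define two permutations of $Z$, acting on the right. The permutation $\alpha$ adds $1$ to $\xi_3$. The permutation $\beta$ adds $1$ to $\xi_{j+1}$, where $j$ is the least index with $j\ge3$ and $\xi_j\ne0$; it fixes $\xi$ if there is no such index. Put $\Gamma=\{\alpha,\alpha^{-1},\beta,\beta^{-1}\}$.

\begin{lemma}\label{lem:gray}
There is a computable sequence $\omega_1,\omega_2,\dots$ in $\Gamma$ such that the points $0\cdot\omega_1\cdots\omega_l$, for $l\ge0$, are pairwise distinct and have all their coordinates in $\{0,1\}$.
\end{lemma}

\begin{proof}
Consider the finitely supported sequences over $\{0,1\}$ whose first two coordinates are $0$. Join each of them to the sequence obtained by flipping its third coordinate. Join each nonzero one also to the sequence obtained by flipping the coordinate after its first $1$. In this undirected graph, $0$ has one neighbour and every other vertex has two. So the component of $0$ is an infinite ray; it is the reflected Gray code. Each step along it is performed by a member of $\Gamma$.
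\end{proof}

Fix a deterministic Turing machine with an undecidable halting problem. We assume that its tape is infinite to the right, with blank symbol $\square$, that it never moves off the left end, and that it halts exactly when it enters a state $q_f$ that has no instructions. Let $\Sigma$ consist of the states, a symbol $\#$, the pairs $(c,a)$ with $c$ a tape symbol and $a\in\Gamma$, and a symbol $\bar a$ for each $a\in\Gamma$.

Let $\Pi$ be the presentation with generators $\Sigma$ and the following relations, for all $a,b\in\Gamma$ and all tape symbols $e$. In the first two lines, the machine in state $q$ reads $c$, writes $d$, and enters state $q'$.
\begin{align*}
q\,(c,a)&\le (d,a)\,q' &&\text{if the head moves right,}\tag{R1}\\
(e,b)\,q\,(c,a)&\le q'\,(e,b)\,(d,a) &&\text{if the head moves left,}\tag{R2}\\
\#&\le\textstyle\bigvee_{a\in\Gamma}(\square,a)\,\#\,\bar a,\tag{R3}\\
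q_f\,(e,a)&\le (e,a)\,q_f,\tag{R4}\\
(e,a)\,q_f\,\#\,\bar a&\le q_f\,\#.\tag{R5}
\end{align*}
As a formal presentation, $\Pi$ does not depend on $m$.

A \emph{configuration word} is obtained from a word
\[
(c_1,a_1)\cdots(c_l,a_l)\,\#\,\bar a_l\cdots\bar a_1
\]
by inserting one state to the left of $\#$. It describes the configuration with that state, with tape contents $c_1\cdots c_l$ followed by blanks, and with the head on the cell just after the position of the state. It is a \emph{code} if $a_i=\omega_i$ for all $i$.

\begin{lemma}\label{lem:halts}
If the machine halts from the configuration described by $x$, then $x\le q_f\#$ follows from $\Pi$ in every residuated lattice.
\end{lemma}

\begin{proof}
By repeated use of (R3), $x$ is below a join of words that describe the same configuration and include all the cells visited by the computation. By (R1) and (R2), each of them is below a configuration word with state $q_f$. By (R4) and (R5), such a word is below $q_f\#$.
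\end{proof}

For the converse, let $\Sigma$ act on $Z$ as follows. Each state adds $1$ to the first coordinate, and $\#$ adds $1$ to the second. The letter $(c,a)$ acts as $a$, and $\bar a$ acts as $a^{-1}$. This action is \emph{triangular}: the amount that a letter adds to the $k$th coordinate depends only on the letter and the first $k-1$ coordinates.

For a word $x$, put $\pi(x)=0\cdot x$, and let $\pi_k(x)$ be its $k$th coordinate. Let $\tau=\pi(q_f\#)=(1,1,0,0,\dots)$. We call $x$ \emph{$k$-binary} if $\pi_j(y)\in\{0,1\}$ for all $j\le k$ and all prefixes $y$ of $x$. Every word is $0$-binary. We call $x$ \emph{faulty} if, for some $k\ge1$, it is $(k-1)$-binary and $\pi_k(x)\ne\tau_k$. By Lemma~\ref{lem:gray}, a code is $k$-binary for all $k$, and $\pi$ is injective on its prefixes.

Let $C$ consist of the faulty words together with the codes of configurations from which the machine never reaches $q_f$. Let $L=\Sigma^*\setminus C$, and observe that $q_f\#\in L$.

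\begin{lemma}\label{lem:closed}
The language $L$ is $m$-closed.
\end{lemma}

\begin{proof}
Let $x=ux_1\cdots x_mv\in C$. We must show that $ux_iv\in C$ for some $i$. Put $\xi^i=\pi(ux_1\cdots x_i)$ for $0\le i\le m$.

Suppose that $x$ is $(k-1)$-binary and that $\xi^0,\dots,\xi^m$ agree in their first $k-1$ coordinates. By triangularity, these coordinates take the same values along $u$, $x_i$, and $v$ in the word $ux_iv$ as they do in $x$. Hence each $ux_iv$ is $(k-1)$-binary, and
\begin{equation}\label{eq:increments}
\pi_k(ux_iv)=\kappa+\delta_i,\qquad \pi_k(x)=\kappa+\delta_1+\dots+\delta_m.
\end{equation}
Here $\delta_i=\xi^i_k-\xi^{i-1}_k$, and $\kappa$ is the total amount added to the $k$th coordinate along $u$ and $v$.

Assume first that, for some $k$, the word $x$ is $k$-binary and the $\xi^i_k$ are not all equal. For the least such $k$, the preceding paragraph applies. All the $\xi^i_k$ lie in $\{0,1\}$, so some $\delta_i$ is $\pm1$, and an adjacent $\delta_j$ is $0$ or $-\delta_i$. Since $m-1\ge3$, we have $\delta_j\ne\delta_i$. By~\eqref{eq:increments}, at least one of $ux_iv$ and $ux_jv$ is faulty.

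Assume now that there is no such $k$. If $x$ is a code, then all the $\xi^i$ coincide. So all the $x_i$ are empty, and $ux_1v=x\in C$. Otherwise $x$ is faulty, say $(k-1)$-binary with $\pi_k(x)\ne\tau_k$. The $\xi^i$ agree in their first $k-1$ coordinates, so~\eqref{eq:increments} applies again. Since $m=1$ in $\mathbb Z_{m-1}$,
\[
\sum_{i=1}^m\pi_k(ux_iv)=m\kappa+\sum_{i=1}^m\delta_i=\pi_k(x)\ne\tau_k=m\tau_k.
\]
Thus $\pi_k(ux_iv)\ne\tau_k$ for some $i$, and this word is faulty.
\end{proof}

\begin{remark}
For $m=3$ the first case of this proof breaks down, because the increments $1,-1,1$ coincide modulo $2$. This is the situation of the product $sxs$ that was exploited in Lemma~\ref{lem:powers}.
\end{remark}

\begin{lemma}\label{lem:model}
The relations of $\Pi$ hold in $\mathbf R(\{L\})$.
\end{lemma}

\begin{proof}
Let $x\le y_1\lor\dots\lor y_l$ be one of the relations, and suppose that $uxv\in C$. By~\eqref{eq:valid}, it suffices to find $i$ with $uy_iv\in C$.

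Suppose that $uxv$ is the code of a configuration from which $q_f$ is never reached. Then the relation is not (R4) or (R5). For (R1) and (R2), the replacement gives a code of the next configuration. For (R3), choose for $a$ the next term of the sequence $\omega_1,\omega_2,\dots$; this gives a code of the same configuration. In each case the result is in $C$.

Suppose instead that $uxv$ is $(k-1)$-binary and $\pi_k(uxv)\ne\tau_k$. All the words $x,y_1,\dots,y_l$ act on $Z$ as the same permutation, so it is enough to make $uy_iv$ a $(k-1)$-binary word. In a relation other than (R3), from any starting point, each coordinate takes along the right side only values that it also takes along the left side. For (R3), choose $a=\alpha$ if $\pi_3(u)=0$, and $a=\alpha^{-1}$ otherwise. Only the third coordinate takes a new value, and that value lies in $\{0,1\}$ if $\pi_3(u)$ does.
\end{proof}

\begin{theorem}\label{thm:undecidable}
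For every $m\ge4$, it is undecidable, given $x\in\Sigma^*$, whether $x\le q_f\#$ follows from $\Pi$ in $\K_m$. Hence $\K_m$ has an undecidable word problem and does not have the finite embeddability property.
\end{theorem}

\begin{proof}
From an input of the machine, compute a code $x$ of the initial configuration. If the machine halts, the inequality follows by Lemma~\ref{lem:halts}. If it does not halt, then $x\notin L$ while $q_f\#\in L$. By~\eqref{eq:valid}, the inequality then fails in $\mathbf R(\{L\})$. This algebra belongs to $\K_m$ by Lemma~\ref{lem:closed}, and it satisfies the relations of $\Pi$ by Lemma~\ref{lem:model}.
\end{proof}

By Proposition~\ref{prop:regular} and our two main theorems, the exponents $m\ge 2$ for which all $m$-closed languages are regular are exactly $2$ and $3$. Together with the results recalled in the introduction, the theorems also give the full classification of the knotted varieties.

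\begin{corollary}
For the variety of residuated lattices defined by a knotted inequality $x^m\le x^n$, the following are equivalent:
\begin{enumerate}
\item it has the finite embeddability property;
\item its universal theory is decidable;
\item its word problem is decidable;
\item either $n=0$, or $n=1$ and $m\in\{2,3\}$.
\end{enumerate}
These are also exactly the cases in which deducibility from finitely many assumptions is decidable in the corresponding extension of $\mathbf{FL}$.
\end{corollary}

\begin{proof}
The implications from (1) to (2) and from (2) to (3) hold for every finitely axiomatized variety. Condition (3) fails for $n\ge2$ by~\cite{Ho}, and for $n=1$ and $m\ge4$ by Theorem~\ref{thm:undecidable}, so (3) implies (4). Finally, (4) implies (1) by~\cite{BvA} for $n=0$, by~\cite{Ho} for $x^2\le x$, and by Theorem~\ref{thm:fep} for $x^3\le x$.

Deducibility in the logic is equivalent to the validity of quasi-equations in the variety expanded by an unconstrained constant~\cite{GJKO}. Such a constant can be treated as one more variable, so the last statement follows from the equivalence of (2), (3), and (4).
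\end{proof}

\end{document}
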